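\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ttau}{\tilde{\tau}}
\newcommand{\Ye}{Y_{\mathrm{ev}}}
\newcommand{\Yo}{Y_{\mathrm{odd}}}
\newcommand{\Ya}{Y_{\mathrm{ant}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\operatorname{Id}}

\title{Holonomy and the Cohomology of Moduli Spaces\\ of Rank Two Real Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baird's theorem on the cohomology ring, in characteristic other than two, of the moduli space of rank two, odd degree Real bundles over a real curve. The proof works with a single matrix equation satisfied by the holonomy.
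\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact connected Riemann surface of genus $g$ and let $\tau$ be an anti-holomorphic involution of $\Sigma$. The pair $(\Sigma,\tau)$ is called a \emph{real curve}, and the components of the fixed set $\Sigma^\tau$ are its \emph{real circles}. The curve has \emph{type~I} when $\Sigma\setminus\Sigma^\tau$ is disconnected.

By a \emph{Real $C^\infty$-vector bundle} $(E,\ttau)$ we mean a smooth complex vector bundle over $\Sigma$ together with a fibrewise antilinear involution $\ttau$ covering $\tau$. Its fixed set $E^{\ttau}$ is an ordinary real vector bundle over $\Sigma^\tau$. Suppose that $g\geq2$ and that $E$ has rank two and odd degree $d$. The semi-stable holomorphic structures that make $\ttau$ anti-holomorphic, taken up to automorphisms of $(E,\ttau)$, form the \emph{moduli space}
\[
M=M(2,d,\ttau).
\]
By work of Biswas--Huisman--Hurtubise \cite{BHH} and Schaffhauser \cite{S12}, $M$ is a component of the real locus of the complex moduli space $M(2,d)$. In particular it is a closed manifold.

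The mod $2$ Betti numbers of $M$ are due to Liu--Schaffhauser \cite{LS} and Baird \cite{B14}. Baird then treated the other characteristics in \cite{B16}. Call the $C^\infty$-type $\ttau$ \emph{exceptional} if the curve has type~I and $E^{\ttau}$ is nonorientable on every real circle. Our purpose is to reprove the main result of that paper.

\begin{Theorem}[{\cite[Theorem 1.2]{B16}}]\label{main}
Let $(\Sigma,\tau)$ be a real curve of genus $g\geq2$, let $d$ be odd, and let $k$ be a field with $\operatorname{char}k\neq2$.
\begin{enumerate}
\item If $\ttau$ is not exceptional, then $H^*(M(2,d,\ttau);k)$ is an exterior algebra on $g$ generators of degree $1$ and $g-1$ generators of degree $3$.
\item There is one exceptional type if the curve has type~I and even genus, and none otherwise. If $\ttau$ is exceptional and $g\geq4$, then $H^*(M(2,d,\ttau);k)$ is not generated by classes of odd degree, so it is not an exterior algebra.
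\end{enumerate}
\end{Theorem}

The proof in \cite{B16} adapts the method of Atiyah and Bott \cite{AB}. It stratifies the space of Cauchy--Riemann operators, decides which strata have orientable normal bundles using results of Okonek--Teleman \cite{OT}, and computes the cohomology of the classifying space of the gauge group from that of twisted loop groups by an Eilenberg--Moore spectral sequence. Later work on fixed determinants \cite{B17} and on the mod $2$ cohomology of the moduli stack \cite{DN} also goes through the gauge group.

We use none of these steps. Holonomy presents $M$ by one equation in $2\times2$ matrices. If $\ttau$ is not exceptional, the equation can be solved for one of the matrices. After dividing by signs, what remains undetermined is a point or a product of real projective planes, and $k$-cohomology does not see it. This gives the whole ring at once. If $\ttau$ is exceptional, we write down a $2$-sphere in $M$ that is detected by $H^2$. The argument is aimed at Theorem~\ref{main} alone. It does not give the results of \cite{B16} on moduli stacks, nor the low degree Betti numbers found there for the exceptional type.

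Two ideas are borrowed. The description of Real bundles by holonomy comes from \cite{BHH,LS,S17}, and Saveliev--Wang \cite{SW} used flat connections to compute homology in a genus two case. The closest precedent for Section~\ref{generic} is Baird's study of flat $SU(2)$-bundles over nonorientable surfaces \cite[Section~4.2]{B10}. There he solves the surface relation for one generator and notes that the square roots of an element of $SU(2)$, modulo sign, form a point or $\R P^2$. The other acyclic fibres that we meet are the $SU(2)$ case of those in \cite{B07}. In \cite{B10} this device yields the sign-invariant part of the cohomology. The new points here are that it applies to Real bundles, that the signs lie in circle actions so that nothing is lost, and the construction of Section~\ref{exceptional}.

\section{Preliminaries}

\subsection{Topological classifications}\label{class}

The following facts can be found in \cite{BHH}. A real curve can be written as $\Sigma=\Sigma_0\cup\tau\Sigma_0$, where $\Sigma_0$ is a compact connected surface that meets $\tau\Sigma_0$ exactly in its boundary. If $\Sigma_0$ has genus $h$ and $n$ boundary circles, then
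\[
g=2h+n-1.
\]
Each boundary circle is either a real circle or an \emph{antipodal circle}, on which $\tau$ is a half-turn. The curve has type~I exactly when there are no antipodal circles.

Call a real circle \emph{even} if $E^{\ttau}$ is orientable on it, and \emph{odd} otherwise. Rank two Real $C^\infty$-bundles of degree $d$ are classified by their sets of odd circles, and the sets that occur are those with cardinality congruent to $d$ modulo $2$. Since $d$ is odd, we can number the boundary circles so that
\[
S_1,\dots,S_m\ \text{ are even or antipodal},\qquad S_{m+1},\dots,S_n\ \text{ are odd},\qquad n-m\ \text{ is odd}.
\]
The type $\ttau$ is exceptional exactly when $m=0$.

\subsection{The Narasimhan--Seshadri theorem}

Give $E$ a $\ttau$-invariant Hermitian metric. Let $\omega$ be a constant multiple of the area form of a $\tau$-invariant conformal metric on $\Sigma$, normalized so that
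\begin{equation}\label{omega}
\tau^*\omega=-\omega,\qquad \int_\Sigma\omega=\pi d.
\end{equation}
We use the Real version of the Narasimhan--Seshadri theorem in the following form.

\begin{Theorem}[\cite{S12,S17}; see also {\cite[Section 2]{LS}}]\label{NS}
The space $M$ is homeomorphic to the space of $\ttau$-invariant unitary connections on $E$ with curvature $-i\omega\Id$, modulo the unitary gauge transformations that commute with $\ttau$.
\end{Theorem}

Any other real $2$-form $\omega'$ satisfying \eqref{omega} may replace $\omega$. Indeed, $\omega-\omega'=\mathrm{d}\alpha$, and by averaging we may assume $\tau^*\alpha=-\alpha$. Adding $i\alpha\Id$ to connections then identifies the two quotients.

\subsection{Cohomological tools}

From now on $H^*$ is \v{C}ech cohomology of compact Hausdorff spaces and pairs, with coefficients in $k$. On manifolds it agrees with singular cohomology. We need three standard facts.
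\begin{itemize}
\item[(a)] \emph{Vietoris--Begle} \cite[Theorem 6.9.15]{Sp}. A continuous surjection whose fibres have the cohomology of a point induces an isomorphism on $H^*$.
\item[(b)] \emph{Transfer} \cite[II.19.2]{Br}. If a finite $2$-group $\Gamma$ acts on $X$, then $H^*(X/\Gamma)\cong H^*(X)^\Gamma$ by pull-back. If the action extends to a connected Lie group, then $\Gamma$ acts trivially on $H^*(X)$, so $H^*(X/\Gamma)\cong H^*(X)$.
\item[(c)] The ring $H^*(U(2))$ is exterior on classes $x_1$, $x_3$ of degrees $1$, $3$. The class $x_3$ restricts to a generator of $H^3(SU(2))$ and is primitive: $(ff')^*x_3=f^*x_3+f'^*x_3$ for the pointwise product of any two maps $f,f'\colon X\to U(2)$.
\end{itemize}

\section{The holonomy model}

In this section we turn Theorem~\ref{NS} into a matrix equation. Consider pairs $(C,K)$ with $C\in U(2)$ and $K$ an antiunitary map of $\C^2$, and put
\begin{align*}
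\Ye&=\{(C,K)\mid K^2=1,\ KC=CK,\ \det C=1\},\\
\Yo&=\{(C,K)\mid K^2=1,\ KC=CK,\ \det C=-1\},\\
\Ya&=\{(C,K)\mid K^2=C\}.
\end{align*}
The group $U(2)$ acts on these spaces by conjugation. Let $Y_j$ be $\Ye$, $\Yo$ or $\Ya$ according as $S_j$ is even, odd or antipodal. Define
\[
Y=U(2)^{2h}\times Y_1\times\dots\times Y_{n-1},\qquad
\mu\colon Y\to SU(2),\qquad
\mu=\prod_{l=1}^h[A_l,B_l]\prod_{j=1}^{n-1}C_j,
\]
where $A_l$, $B_l$ and $(C_j,K_j)$ are the coordinates on $Y$. Here $\det\mu=1$, because the square of an antiunitary map has determinant $1$ and an even number of $S_1,\dots,S_{n-1}$ are odd. Write $\rho=\diag(1,-1)$.

\begin{Proposition}\label{model}
For one of the two matrices $q=\pm i\rho\in SU(2)$ there is a homeomorphism
\[
M\cong N/\langle\rho\rangle,\qquad N:=\mu^{-1}(q),
\]
where $\rho$ acts by conjugation.
\end{Proposition}

\begin{proof}
Choose a disc $\Delta$ in the interior of $\Sigma_0$, and take $\omega$ to be supported in the interior of $\Delta\cup\tau\Delta$. By Theorem~\ref{NS} and Section~\ref{class}, the points of $M$ are the isomorphism classes of rank two Hermitian Real bundles with the prescribed odd circles and an invariant unitary connection of curvature $-i\omega\Id$. (The curvature forces the degree to be $d$.) Restriction to $\Sigma_0$ identifies such an object with two pieces of data:
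\begin{itemize}
\item[(i)] a Hermitian bundle on $\Sigma_0$ with a unitary connection of curvature $-i\omega\Id$;
\item[(ii)] a parallel antiunitary involution $\ttau$ of its restriction to $\partial\Sigma_0$, covering $\tau$.
\end{itemize}
For the inverse construction, put the conjugate pull-back bundle on $\tau\Sigma_0$ and glue by (ii). The result is smooth because the connection is flat near $\partial\Sigma_0$.

Over $\Delta$, the connection in (i) is the tensor product of a fixed line bundle with connection and a trivial flat bundle. Since $\int_\Delta\omega=\pi d/2$, its holonomy around $\partial\Delta$ is a fixed scalar $\zeta=\pm i$. Thus (i) amounts to a flat unitary bundle outside $\Delta$ with holonomy $\zeta$ around $\partial\Delta$. Choose a base point, a unitary frame there, and standard generators of the fundamental group. Then (i) is given by matrices in $U(2)$ satisfying
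\begin{equation}\label{relation}
\prod_{l=1}^h[A_l,B_l]\prod_{j=1}^{n}C_j=\zeta,
\end{equation}
where $C_j$ is the holonomy around $S_j$, computed in a frame transported to a point of $S_j$.

Now consider (ii). On a real circle, $\ttau$ is determined by its value $K_j$ at that point, which can be any antiunitary involution commuting with $C_j$. The holonomy of $E^{\ttau}$ is the restriction of $C_j$ to the real plane fixed by $K_j$, so $\det C_j$ is $1$ on an even circle and $-1$ on an odd one. On an antipodal circle, let $K_j$ be parallel transport half-way round followed by $\ttau$. Parallel antiunitary lifts $\ttau$ of the half-turn correspond in this way to antiunitary maps $K_j$ commuting with $C_j$. We have $K_j^2=\ttau^2C_j$, so the involutions correspond to the solutions of $K_j^2=C_j$. In every case, then, (ii) amounts to a point $(C_j,K_j)\in Y_j$.

A change of frame conjugates all the data simultaneously. We obtain a continuous bijection from $M$ to $R/U(2)$, where $R\subset Y\times Y_n$ is cut out by \eqref{relation}. It is a homeomorphism, since $M$ is compact and $R/U(2)$ is Hausdorff.

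Finally, $Y_n=\Yo$. For $(C,K)\in\Yo$, the matrix $C$ is a reflection of the real plane fixed by $K$. An orthonormal eigenbasis of that plane takes $(C,K)$ to $(\rho,c)$, where $c$ is complex conjugation. The stabilizer of $(\rho,c)$ is $D=\{\diag(\pm1,\pm1)\}$, so
\begin{equation}\label{Yodd}
\Yo\cong U(2)/D.
\end{equation}
With $(C_n,K_n)=(\rho,c)$, equation \eqref{relation} reads $\mu=\zeta\rho=:q$. Hence $R/U(2)\cong N/D$, and $N/D=N/\langle\rho\rangle$ because $-1$ acts trivially.
\end{proof}

\section{The generic types}\label{generic}

The first part of Theorem~\ref{main} will come from the next statement.

\begin{Proposition}\label{genprop}
If $m\geq1$, then there is a ring isomorphism $H^*(M)\cong H^*(P)$, where
\[
P=U(2)^{2h}\times SU(2)^{m-1}\times(S^1)^m\times \Yo^{\,n-m-1}.
\]
\end{Proposition}

For an antiunitary map $K$, let $\det K\in S^1$ be the determinant of the unitary map $Kc$. It does not change when $K$ is replaced by $-K$ or by $\rho K\rho$.

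\begin{Lemma}\label{fibres}
Let $Z$ be $\Ye$ or $\Ya$, let $C\in SU(2)$ and let $\lambda\in S^1$. The quotient of
\[
\{K\mid (C,K)\in Z,\ \det K=\lambda\}
\]
by $K\mapsto -K$ is either a point or $\R P^2$.
\end{Lemma}

\begin{proof}
The antiunitary map $\kappa(a,b)=(-\bar b,\bar a)$ commutes with $SU(2)$ and satisfies $\kappa^2=-1$ and $\det\kappa=1$. Fix $z$ with $z^2=\lambda$. The antiunitary maps of determinant $\lambda$ are the maps $K=zv\kappa$ with $v\in SU(2)$. For these, $K^2=-v^2$, and $K$ commutes with $C$ exactly when $v$ does. Regard $SU(2)$ as the unit quaternions, so that the solutions of $v^2=-1$ form the sphere $S^2$ of imaginary ones.

If $Z=\Ye$, the conditions are $v\in S^2$ and $vC=Cv$. The solution set is $S^2$ when $C=\pm1$, and is a pair $\pm v$ otherwise. If $Z=\Ya$, the condition is $v^2=-C$. The solution set is $S^2$ when $C=1$, and is a pair $\pm v$ otherwise. In both cases $K\mapsto-K$ acts by $v\mapsto-v$.
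\end{proof}

\begin{proof}[Proof of Proposition~\ref{genprop}]
Define $p\colon N\to P$ by recording
\[
(A_l,B_l)_{l\leq h},\qquad C_2,\dots,C_m,\qquad \det K_1,\dots,\det K_m,\qquad (C_j,K_j)_{m<j<n}.
\]
Given a point of $P$, the equation $\mu=q$ has exactly one solution $C_1$, and this solution lies in $SU(2)$. The fibre of $p$ is therefore a product of $m$ sets of the kind in Lemma~\ref{fibres}, one for each of $K_1,\dots,K_m$.

The torus $(S^1)^m$ acts on $N$ by multiplying $K_1,\dots,K_m$ by scalars, since such a multiplication changes neither $K_j^2$ nor the condition $K_jC_j=C_jK_j$. The map $p$ is invariant under the subgroup $\Gamma=\{\pm1\}^m$. By Lemma~\ref{fibres}, each fibre of $N/\Gamma\to P$ is a product of points and real projective planes, so it has the $k$-cohomology of a point. Facts (a) and (b) show that $p^*$ is the composite of two isomorphisms,
\[
H^*(P)\xrightarrow{\ \cong\ }H^*(N/\Gamma)\xrightarrow{\ \cong\ }H^*(N).
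\]

Let $U(2)$ act on $P$, trivially on $(S^1)^m$ and by conjugation on the other factors. Then $p$ commutes with $\rho$. As $U(2)$ is connected, $\rho$ acts trivially on $H^*(P)$, and hence on $H^*(N)$. By Proposition~\ref{model} and (b), $H^*(M)\cong H^*(N)\cong H^*(P)$.
\end{proof}

\section{The exceptional type}\label{exceptional}

Throughout this section $m=0$. Then $n$ is odd and $g=2h+n-1$ is even. We prove the following.

\begin{Proposition}\label{excprop}
If $g\geq4$, then some map $S^2\to M$ is nonzero on $H^2$.
\end{Proposition}

Put $e(t)=\diag(e^{it},e^{-it})$, and let $T=e(\R)$ and $I=e([0,\pi])$. Write $q=e(\theta)$. Since $T$, $I$ and $\{q\}$ have dimension at most one, restriction identifies
\[
H^3(SU(2),T),\qquad H^3(SU(2),I),\qquad H^3(SU(2),q),\qquad H^3(SU(2)).
\]
Let $u$ denote the generator of each of them that corresponds to $x_3$. The map of pairs $\mu\colon(Y,N)\to(SU(2),q)$ gives a class $\mu^*u\in H^3(Y,N)$.

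\begin{Lemma}\label{class2}
There is a $\rho$-invariant class $\beta\in H^2(N)$ whose coboundary is $\delta\beta=\mu^*u$.
\end{Lemma}

\begin{proof}
By (c), the image of $\mu^*u$ in $H^3(Y)$ is
\[
\sum_l\bigl(A_l^*x_3+B_l^*x_3-A_l^*x_3-B_l^*x_3\bigr)+\sum_jC_j^*x_3 .
\]
This vanishes, because each $C_j$ takes values in the conjugacy class of $\rho$, which is a $2$-sphere. By exactness, $\mu^*u=\delta\beta$ for some $\beta$. The map $\mu$ commutes with conjugation by $\rho$, which preserves $u$. So we may replace $\beta$ by $\frac12(\beta+\rho^*\beta)$.
\end{proof}

\begin{Lemma}\label{ball}
If $g\geq4$, there is a map $\Phi\colon(B,\partial B)\to(Y,N)$ from a $3$-ball with $\Phi^*\mu^*u\neq0$.
\end{Lemma}

\begin{proof}
Group the $g$ factors of $Y$ in consecutive pairs. Then $Y=X_1\times\dots\times X_{g/2}$ and $\mu=\mu_1\cdots\mu_{g/2}$, where each $\mu_l\colon X_l\to SU(2)$ is either the commutator on $U(2)^2$ or the product $CC'$ on $\Yo^2$. Let $s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $y=(s,c)\in\Yo$, and let a dot denote the conjugation action. Define a path $\gamma_l\colon\R\to X_l$ by $\gamma_l(t)=(e(t/2),s)$ in the first case and $\gamma_l(t)=(e(t/2)\cdot y,\,y)$ in the second. In both cases
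\[
\mu_l(\gamma_l(t))=e(t/2)\,s\,e(-t/2)\,s=e(t).
\]

Let $B=\{w\in\C:|w|\leq1\}\times[0,\pi]$, and put
\[
\sigma(w)=\begin{pmatrix}w&-\sqrt{1-|w|^2}\\ \sqrt{1-|w|^2}&\bar w\end{pmatrix},\qquad
\chi(w,t)=\sigma(w)\,e(t)\,\sigma(w)^{-1}.
\]
On $\partial B$ either $\sigma(w)\in T$ or $e(t)=\pm1$, so there $\chi(w,t)=e(t)\in I$. An element of $SU(2)\setminus I$ is specified by an eigenvalue $e^{it}$ with $0<t<\pi$ and a corresponding eigenline different from $\C\times0$. Each such line contains the first column of $\sigma(w)$ for exactly one $w$ with $|w|<1$. Thus $\chi\colon(B,\partial B)\to(SU(2),I)$ is a relative homeomorphism, and $\chi^*u\neq0$.

Because $g\geq4$, there are at least two factors $X_l$, and we can set
\[
\Phi(w,t)=\bigl(\sigma(w)\cdot\gamma_1(t),\ \gamma_2(\theta-t),\ \gamma_3(0),\dots,\gamma_{g/2}(0)\bigr).
\]
Then $\mu\Phi(w,t)=\chi(w,t)\,e(\theta-t)$. This equals $q$ on $\partial B$, so $\Phi(\partial B)\subset N$. The maps $\chi(w,t)\,e(\epsilon(\theta-t))$, for $0\leq\epsilon\leq1$, form a homotopy from $\chi$ to $\mu\Phi$ through maps of pairs $(B,\partial B)\to(SU(2),T)$. Therefore $\Phi^*\mu^*u=\chi^*u\neq0$.
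\end{proof}

\begin{proof}[Proof of Proposition~\ref{excprop}]
Let $\phi\colon\partial B\to N$ be the restriction of $\Phi$. By the two lemmas, $\delta\phi^*\beta=\Phi^*\mu^*u\neq0$, so $\phi^*\beta\neq0$. By Proposition~\ref{model} and (b), the invariant class $\beta$ is pulled back from $M$. Hence the composite $S^2\cong\partial B\to N\to M$ is nonzero on $H^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $\ttau$ is not exceptional, so that $m\geq1$. By \eqref{Yodd} and (b) we have $H^*(\Yo)\cong H^*(U(2))$. Proposition~\ref{genprop} and the K\"unneth formula now show that $H^*(M)$ is an exterior algebra. The numbers of its generators in degrees $1$ and $3$ are, respectively,
\[
2h+m+(n-m-1)=g\qquad\text{and}\qquad 2h+(m-1)+(n-m-1)=g-1.
\]

A type~I curve has $n$ real circles. By Section~\ref{class}, it carries a type in which all of them are odd exactly when $n$ is odd, that is, when $g$ is even, and this type is then unique. If also $g\geq4$, take the map $S^2\to M$ of Proposition~\ref{excprop}. It kills every class of odd degree but does not kill $H^2(M)$. So the classes of odd degree do not generate $H^*(M)$. \qed

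\end{document}
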